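\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A test function approach to the sharpness of enhanced diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati and Drivas that the known enhanced diffusion rates for shear flows with critical points, H\"older and Lipschitz shear flows, and circular flows cannot be improved. In each case we insert one explicit function into the weak formulation of the equation and apply the Cauchy--Schwarz inequality.
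\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the plane $\R^2$ or a product $\T\times D$, where $\T=\R/2\pi\mathbb{Z}$ and $D$ is $\T$ or $\R$. A passive scalar with diffusivity $\kappa\in(0,1)$, carried by a continuous divergence-free field $\uu:\Omega\to\R^2$, evolves by
\begin{equation}\label{eq:AD}
\de_t\rho+\uu\cdot\nabla\rho=\kappa\Delta_\delta\rho,\qquad \rho(0)=\rho_0,\qquad \Delta_\delta=\delta\de_{xx}+\de_{yy}.
\end{equation}
On the plane $\delta=1$, and on $\T\times D$ we allow $\delta\in\{0,1\}$. A solution is a function $\rho\in C([0,\infty);L^2(\Omega))$ that satisfies \eqref{eq:AD} in the usual weak sense, recalled in \eqref{eq:weak}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.

Stirring can make $\rho$ decay long before the diffusive time $1/\kappa$, see \cite{CKRZ}. We measure this effect as in \cite{CZDr}.

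\begin{definition}\label{def:enh}
Let $\kappa_0\in(0,1)$, and let $r:(0,\kappa_0]\to(0,1)$ be continuous and increasing, with $\kappa/r(\kappa)\to0$ as $\kappa\to0$. We call $r$ an \emph{enhanced diffusion rate} of $\uu$ on a subspace $H\subset L^2$ if, for some $C\geq1$,
\begin{equation}\label{eq:decay}
\|\rho(t)\|^2\leq C\e^{-r(\kappa)t}\|\rho_0\|^2,\qquad\forall t\geq0,
\end{equation}
whenever $\kappa\in(0,\kappa_0]$ and $\rho_0\in H$.
\end{definition}

This note is about upper bounds on $r$. We first recall the three results whose sharpness is in question. They serve as context and are not used in any proof.

\subsection{Shear flows}
On $\Omega=\T\times D$, a shear flow is a field $\uu(x,y)=(u(y),0)$. It has no effect on functions of $y$ alone, so one works in
\[
H=\Big\{\rho\in L^2:\ \int_\T\rho(x,y)\,\dd x=0\ \text{ for a.e. }y\in D\Big\}.
\]

\noindent\textbf{Regular shear flows with critical points.}
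The \emph{order} of a critical point $y_0$ is the least $n$ with $u^{(n)}(y_0)\neq0$ and $n\geq1$. Using hypocoercivity, Bedrossian and Coti Zelati obtained a rate governed by the largest order.

\begin{theorem}[{\cite[Theorem 1.1]{BCZ}}]\label{thm:crit}
Let $u\in C^{n+1}(\T)$ have finitely many critical points, the largest order being $n$. For some $\eps>0$, the function $\eps\kappa^{\frac{n}{n+2}}(1+|\log\kappa|)^{-2}$ is an enhanced diffusion rate on $H$.
\end{theorem}

\noindent\textbf{H\"older shear flows.}
Using resolvent estimates, Wei showed that rough profiles can act faster.

\begin{theorem}[{\cite[Section 5]{Wei}}]\label{thm:holder}
Let $\alpha\in(0,1)$ and $u(y)=\sum_{j\geq1}3^{-\alpha j}\sin(3^jy)$, so that $u\in C^\alpha(\T)$. For some $\eps>0$, the function $\eps\kappa^{\frac{\alpha}{\alpha+2}}$ is an enhanced diffusion rate on $H$.
\end{theorem}

\subsection{Circular flows}
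On $\Omega=\R^2$, with $\bx=(x,y)$ and $q\geq1$, consider
\begin{equation}\label{eq:circ}
\uu(\bx)=|\bx|^q(-y,x).
\end{equation}
Here $H$ denotes the space of $L^2$ functions with zero mean on almost every circle centered at the origin. The next result is due to Coti Zelati and Dolce.

\begin{theorem}[{\cite[Theorem 1.1]{CZDo}}]\label{thm:circ}
For some $\eps>0$, the function $\eps\kappa^{\frac{q}{q+2}}(1+(q-1)|\log\kappa|)^{-1}$ is an enhanced diffusion rate of \eqref{eq:circ} on $H$.
\end{theorem}

For estimates without the logarithmic factors, see \cite{Wei,CZG,GLM}.

\subsection{The main result}
Coti Zelati and Drivas \cite[Theorem 4]{CZDr} proved that the powers of $\kappa$ in Theorems \ref{thm:crit}--\ref{thm:circ} are optimal. We prove their theorem in the following quantitative form.

\begin{theorem}\label{thm:main}
Let the flow $\uu$ and the exponent $m$ be as in one of the following cases.
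\begin{enumerate}
\item[1.] $\uu$ is a shear flow with $u\in C^n(D)$, $n\geq1$, and at some point $y_0$ one has $u^{(j)}(y_0)=0$ for $1\leq j<n$. Here $m=n$.
\item[2.] $\uu$ is a shear flow with $u\in C^\alpha(D)$, $\alpha\in(0,1)$, and $m=\alpha$; or $u$ is Lipschitz and $m=1$.
\item[3.] $\uu$ is the circular flow \eqref{eq:circ}, and $m=q$.
\end{enumerate}
Then there is a constant $K$, depending only on $\uu$ and $m$, with the following property. For every $\kappa\in(0,1)$ there is a nonzero $\rho_0\in H\cap C_c^\infty(\Omega)$ whose solution can satisfy \eqref{eq:decay} only if
\begin{equation}\label{eq:main}
r(\kappa)\leq 2\sqrt{C}\,K\,\kappa^{\frac{m}{m+2}}.
\end{equation}
In particular, every enhanced diffusion rate of $\uu$ on $H$ obeys \eqref{eq:main} for all $\kappa\in(0,\kappa_0]$.
\end{theorem}

The first case includes every $C^{n+1}$ profile with finitely many critical points of largest order $n$, which is the class treated in \cite{CZDr}: take for $y_0$ a critical point of order $n$, or any point if $n=1$. Both choices of $D$ and of $\delta$ are covered. As in \cite{CZDr}, the datum depends on $\kappa$; see also Remark \ref{rem:data}.

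\medskip
\noindent\textbf{Idea of the proof.}
Take a bump of width $\ell$ and move it rigidly with the velocity at a reference point. It fails to solve the adjoint equation by a relative error of order $\ell^m+\kappa\ell^{-2}$, which is of order $\kappa^{\frac{m}{m+2}}$ when $\ell^{m+2}=\kappa$. The correlation of $\rho$ with the bump can change no faster than this, whereas \eqref{eq:decay} forces it to disappear in a time of order $1/r(\kappa)$.

\medskip
\noindent\textbf{Relation to earlier proofs.}
The shape of the data and the scale $\ell$ come from \cite{CZDr}. The proof there writes the dissipation as a variance along backward stochastic trajectories, splits the domain, and establishes moment and tail bounds, with a separate analysis of the radial and angular processes for circular flows. Galeati and Gubinelli \cite{GG} extended the second case on $\T^2$ to Besov profiles, also through a fluctuation-dissipation relation. Bru\`e, Coti Zelati and Marconi \cite{BCZM} gave a deterministic argument for Hamiltonian flows on compact surfaces. It combines a bound on the gradient of the inviscid solution with a vanishing diffusivity estimate, and it uses a derivative of $\uu$, which H\"older shears lack.

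The closest argument we know is that of Coti Zelati and Gallay \cite[Section 2]{CZG}. They use a localized approximate eigenfunction, or quasimode, to show that a hypothesis of their resolvent estimate is optimal for monotone profiles on the line. Our test function for shears is a real, traveling version of such a quasimode. To reach Theorem \ref{thm:main} by the resolvent route, one would separate Fourier modes, realize the resulting operators as semigroup generators, and write their resolvents as Laplace transforms. We replace these steps by pairing the solution directly with the test function. That device is also classical: it is used with exact eigenfunctions of $\uu\cdot\nabla$ in \cite{CKRZ} (see also \cite[Section 3]{Wei}), and for scalars with a source in \cite{TDG}.

What we add is the observation that this pairing proves all three cases by itself. The proof uses no probability, no spectral or semigroup theory, and no estimate on a derivative of any solution. Even the energy balance is not needed.

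\medskip
\noindent\textbf{Outline of the paper.}
In \S\ref{sec:crit} we show how a test function bounds the rate. In \S\ref{sec:proof} we give the test function for each case of Theorem \ref{thm:main}.

\section{Test functions and enhanced diffusion time-scales}\label{sec:crit}

A \emph{test function} is a smooth $\phi:[0,\infty)\times\Omega\to\R$ that vanishes for $\bx$ outside a compact subset of $\Omega$. The weak form of \eqref{eq:AD} states that, for every test function and every $t\geq0$,
\begin{equation}\label{eq:weak}
\langle\rho_0,\phi(0)\rangle=\langle\rho(t),\phi(t)\rangle-\int_0^t\langle\rho(s),\cL\phi(s)\rangle\,\dd s,
\qquad \cL:=\de_t+\uu\cdot\nabla+\kappa\Delta_\delta.
\end{equation}

\begin{lemma}\label{lem:test}
Fix $\kappa$, and let $\phi$ be a test function with $\|\phi(t)\|=1$ and $\|\cL\phi(t)\|\leq\xi$ for all $t\geq0$. If a solution with datum $\rho_0=\phi(0)$ satisfies \eqref{eq:decay}, then $r(\kappa)\leq2\sqrt{C}\,\xi$.
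\end{lemma}

\begin{proof}
By \eqref{eq:weak} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\langle\rho_0,\phi(0)\rangle\leq\|\rho(t)\|+\xi\int_0^t\|\rho(s)\|\,\dd s.
\end{equation}
The left side equals $1$, and $\|\rho(s)\|\leq\sqrt{C}\,\e^{-r(\kappa)s/2}$ by \eqref{eq:decay}. Letting $t\to\infty$ gives $1\leq2\sqrt{C}\,\xi/r(\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Choice of the test functions}\label{sec:proof}

Set $\ell=\kappa^{\frac1{m+2}}\in(0,1)$, so that
\begin{equation}\label{eq:scale}
\kappa\leq\kappa\ell^{-2}=\ell^m=\kappa^{\frac{m}{m+2}}.
\end{equation}
By Lemma \ref{lem:test}, it is enough to find in each case a test function with
\begin{equation}\label{eq:goal}
\phi(0)\in H,\qquad\|\phi(t)\|=1,\qquad\|\cL\phi(t)\|\leq K\ell^m,\qquad\forall t\geq0.
\end{equation}

\subsection{Regular shear flows with critical points}\label{sub:shear}
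By Taylor's theorem, there is a constant $M$ such that
\begin{equation}\label{eq:point}
|u(y_0+h)-u(y_0)|\leq Mh^m,\qquad\forall h\in[0,1].
\end{equation}
Fix $\varphi\in C_c^\infty((0,1))$ with $\|\varphi\|_{L^2}=1$, and define
\[
\phi(t,x,y)=\varphi_\ell(y)\sin\big(x-u(y_0)t\big),\qquad
\varphi_\ell(y)=\frac{1}{\sqrt{\pi\ell}}\,\varphi\Big(\frac{y-y_0}{\ell}\Big).
\]
The function $\varphi_\ell$ is supported in $(y_0,y_0+\ell)$, and since $\ell<1$ it extends by zero to a smooth function on either choice of $D$. We have $\phi(0)\in H$ and $\|\phi(t)\|=1$. Differentiating,
\[
\cL\phi=\big(u(y)-u(y_0)\big)\varphi_\ell\cos\big(x-u(y_0)t\big)+\kappa\big(\varphi_\ell''-\delta\varphi_\ell\big)\sin\big(x-u(y_0)t\big).
\]
By \eqref{eq:point}, $|u-u(y_0)|\leq M\ell^m$ on the support of $\varphi_\ell$. The triangle inequality and \eqref{eq:scale} then give
\[
\|\cL\phi(t)\|\leq M\ell^m+\kappa\ell^{-2}\|\varphi''\|_{L^2}+\kappa\leq\big(M+\|\varphi''\|_{L^2}+1\big)\ell^m,
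\]
which is \eqref{eq:goal}.

\subsection{H\"older and Lipschitz shear flows}
In this case \eqref{eq:point} holds by definition, at any point $y_0$. It is the only property of $u$ used in \S\ref{sub:shear}, so the same test function satisfies \eqref{eq:goal}.

\subsection{Circular flows}
Fix $g\in C_c^\infty(\R^2)$ with $g(-\bx)=-g(\bx)$ and $\|g\|=1$, and take the time-independent function
\[
\phi(\bx)=\ell^{-1}g(\bx/\ell).
\]
Then $\|\phi\|=1$, and $\phi\in H$ because $\phi$ is odd. Since $\uu(\bx)=\ell^{q+1}\uu(\bx/\ell)$ and $\kappa\ell^{-2}=\ell^q$,
\[
\cL\phi(\bx)=\ell^{q}\,\ell^{-1}\big(\uu\cdot\nabla g+\Delta g\big)(\bx/\ell).
\]
Hence \eqref{eq:goal} holds with $K=\|\uu\cdot\nabla g+\Delta g\|$. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip
We end with two by-products of \eqref{eq:key}, which recover the further information contained in the proof of \cite{CZDr}.

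\begin{remark}[Bounds on the dissipation]
Let $\rho_0=\phi(0)$ and $\xi=K\kappa^{\frac m{m+2}}$, and now bring in the energy balance $\|\rho(t)\|^2+2\kappa\int_0^t\|\nabla_\delta\rho\|^2\,\dd s=1$, where $\nabla_\delta=(\delta\de_x,\de_y)$. It gives $\|\rho(s)\|\leq1$, so \eqref{eq:key} yields $\|\rho(t)\|\geq1-\xi t$. Therefore, in all three cases,
\[
\kappa\int_0^t\|\nabla_\delta\rho(s)\|^2\,\dd s=\frac{1-\|\rho(t)\|^2}{2}\leq1-\|\rho(t)\|\leq K\kappa^{\frac m{m+2}}\,t,\qquad\forall t\geq0.
\]
This is a dissipation bound of the kind obtained in \cite{CZDr} by stochastic methods. Here it is linear in $t$ and holds for all times.
\end{remark}

\begin{remark}[Other data]\label{rem:data}
Inequality \eqref{eq:key} holds for every solution. Thus \eqref{eq:main}, with $K/a$ in place of $K$, follows from \eqref{eq:decay} for any nonzero datum with $\langle\rho_0,\phi(0)\rangle\geq a\|\rho_0\|$, $a>0$. This applies to the data of \cite{CZDr}, namely $(1-|y-y_0|/\ell)_+\sin x$ and $(1-|3-|\bx|/\ell|)_+\sin\theta$, with $\theta$ the polar angle. Indeed, if $\varphi\geq0$ and $g$ is a positive multiple of $\varphi(|\bx|-3)\sin\theta$, then the ratio $\langle\rho_0,\phi(0)\rangle/\|\rho_0\|$ is positive, and by scaling it does not depend on $\kappa$.

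A given faster rate can also be ruled out by one datum independent of $\kappa$. Let $S_\kappa(t):H\to L^2$ be the solution operator. If $r(\kappa)\kappa^{-\frac{m}{m+2}}$ is unbounded, Theorem \ref{thm:main} shows that the operators $\e^{r(\kappa)t/2}S_\kappa(t)$, for $t\geq0$ and $\kappa\leq\kappa_0$, are not uniformly bounded. The Banach--Steinhaus theorem then gives a single $\rho_0\in H$ for which no constant $C$ makes \eqref{eq:decay} true for all $\kappa\leq\kappa_0$.
\end{remark}

\end{document}
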